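# Loop Quantum Cosmology with Anisotropies and Inhomogeneities: Self-Adjointness and Non-Formal Solutions

Claude

*Autonomous unpublished manuscript*

## Summary

The hybrid quantization of the linearly polarized Gowdy $T^3$ model is the basic example of an inhomogeneous spacetime in Loop Quantum Cosmology (LQC). With the improved dynamics in current use, its Hamiltonian constraint was only known to be symmetric, and its solutions were formal series with divergent coefficients. Self-adjointness was open even for the densitized constraint of its homogeneous sector, the Bianchi I model.

We prove three results, valid in every superselection sector. First, the densitized Bianchi I constraint is essentially self-adjoint. It is a direct integral of random Jacobi matrices, and as a consequence the volume grows more slowly than any power of the scalar field time. Second, the Gowdy constraint, with the densitization of Loop Quantum Gravity and with all its infinitely many modes, is essentially self-adjoint. Third, this constraint has exact solutions whose components are Fock states of finite energy, and their initial data are dense.

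## Introduction

### Approach and goals

The isotropic model of LQC is under good mathematical control because its Hamiltonian constraint is essentially self-adjoint [2]. The constraint then generates a unique unitary group, which is the starting point for both group averaging and relational evolution.

The thesis of Martín-Benito [1], based in this part on Refs. [4, 5], extended the quantization to the Bianchi I and Gowdy models. For the improved dynamics of Ashtekar and Wilson-Ewing [3], called scheme B there, it left three problems unsolved. The spectral properties of the Bianchi I constraint were unknown. No domain of essential self-adjointness was available for the Gowdy constraint. Finally, the solutions of the latter were asymptotic series in the inverse Immirzi parameter, with terms that diverge on Fock states.

To our knowledge, these problems have remained open. For the older scheme A, Ref. [6] reported an indication of self-adjointness. Later work on scheme B constructed approximate solutions [7, 8], and the review [9] still describes the characterization of the physical states as formal. Exact solutions were found in Ref. [10], but in a different quantization of a reduced model without local degrees of freedom. Recently, the dense superselection sectors of Bianchi I have been cited as a reason to adopt other Hilbert spaces [11].

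Our goal is to address the three problems for the operators of Ref. [1], with no truncation and no change of representation.

### Structure of the paper

- Section 1 recalls the quantum models.
- Section 2 treats the Bianchi I model.
- Section 3 treats the Gowdy model.

The Conclusions list the results and what remains open. Appendix A states the standard theorems that we use, and Appendix B proves two auxiliary propositions.

## 1. Preliminaries

### 1.1 Kinematical structure and superselection

We follow Chapters 4 and 7 of Ref. [1] and work in the octant of positive triads. The homogeneous geometry has an orthonormal basis $|v,\lambda_\sigma,\lambda_\delta\rangle$. Here $\lambda_j^2$ is proportional to the triad component in the direction $j\in\{\theta,\sigma,\delta\}$, and $v=2\lambda_\theta\lambda_\sigma\lambda_\delta$ is proportional to the volume.

The holonomy $S_j$ multiplies $\lambda_j$ by $(v+2)/v$ and leaves the other two $\lambda$'s fixed, so that $v\to v+2$. Its adjoint undoes this operation and annihilates the states with $v\le2$. We set
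$$\Theta_j=-i\sqrt v\,(S_j-S_j^\dagger)\sqrt v .$$

Fix $\varepsilon\in(0,4]$ and $\lambda_\sigma^\star,\lambda_\delta^\star>0$. Let $\mathcal W$ be the multiplicative group generated by the ratios $(u+2)/u$ with $0<u\in\varepsilon+2\mathbb Z$. The corresponding superselection sector is $\mathcal H=\ell^2(X)$, where
$$X=\{(v,\lambda_\sigma,\lambda_\delta):\ v\in\varepsilon+4\mathbb N,\ \lambda_\sigma\in\lambda_\sigma^\star\mathcal W,\ \lambda_\delta\in\lambda_\delta^\star\mathcal W\}.$$
We call Cyl the span of its basis.

The inhomogeneities live in a Fock space $\mathcal F$ with annihilation operators $a_m$, $m\in\mathbb Z\setminus\{0\}$. The span of the occupation number states is $\mathcal S$, and we set $\mathcal D=\mathrm{Cyl}\otimes\mathcal S$. The generator of translations in the circle, $\sum_m m\,a_m^\dagger a_m$, has kernel $\mathcal F_f$.

Throughout, $c$ denotes positive constants that may depend on the sector and change from line to line.

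### 1.2 Hamiltonian constraint operators

Up to a common positive factor, the densitized constraints are
$$\mathcal C_{\rm BI}=-\sum_{j\neq k}\Theta_j\Theta_k,$$
$$\mathcal C_{\rm G}=\mathcal C_{\rm BI}+\alpha_1\frac{\beta(v)}{\lambda_\theta}(\Theta_\sigma+\Theta_\delta)^2\frac{\beta(v)}{\lambda_\theta}\,H_{\rm int}+\alpha_2\lambda_\theta^2H_0 .$$
Here $\alpha_1,\alpha_2>0$ are constants, $\beta=vD^2$ with $D=\sqrt{v+1}-\sqrt{|v-1|}$, and
$$H_0=\sum_{m\ne0}|m|a_m^\dagger a_m,\qquad H_{\rm int}=\sum_{m\neq0}\frac{2a_m^\dagger a_m+a_ma_{-m}+a_m^\dagger a_{-m}^\dagger}{2|m|}.$$

The inverse volume operator is proportional to $\mu^2$, where $\mu=vD^3$. The Gowdy constraint with the densitization of Loop Quantum Gravity is therefore
$$C_{\rm G}=\mu\,\mathcal C_{\rm G}\,\mu=K+W H_{\rm int}+UH_0, \tag{1}$$
where $K$, $W$ and $U$ act on $\mathcal H$. Multiplication by $\mu$ maps the solutions of $C_{\rm G}$ bijectively onto those of $\mathcal C_{\rm G}$. Self-adjointness, however, can depend on the densitization [12].

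For $v\ge\varepsilon$, both $\beta$ and $v\mu^2$ lie between positive constants. The following properties are then read off from the definitions.

- **(a)** $K$ and $W$ are symmetric, and $W\geq0$. Each is a finite sum of terms that send basis states injectively to multiples of basis states, changing $v$ by $0$ or $\pm4$.
- **(b)** The terms of $K$ have coefficients bounded by $cv$, and change $\ln\lambda_\theta$ by at most $c/v$.
- **(c)** The terms of $W$ have coefficients bounded by $cv\lambda_\theta^{-2}$, and preserve $\lambda_\theta$.
- **(d)** $U$ is diagonal, with $0<U\le c\lambda_\theta^2/v$.

## 2. The Bianchi I model

The coefficients of $\mathcal C_{\rm BI}$ grow like $v^2$, too fast for the usual criteria of self-adjointness for difference operators. We will instead exploit the arithmetic of the superselection sectors.

**Theorem 1.** *The operator $\mathcal C_{\rm BI}$ is essentially self-adjoint on* Cyl. *Moreover, for every $\Psi\in\mathcal H$ and every $s>0$,*
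$$\lim_{|t|\to\infty}\Big\|1_{\{v>|t|^s\}}\,e^{it\sqrt{|\mathcal C_{\rm BI}|}}\,\Psi\Big\|=0. \tag{2}$$

### 2.1 Decomposition into Jacobi matrices

As observed in Ref. [5], the characters of $\mathcal W$ diagonalize the shifts of the anisotropies. Let $\rho=(\rho_\sigma,\rho_\delta)$ be a pair of characters, and let $\mathbb P$ be the Haar probability measure on such pairs. By Plancherel's theorem, the map
$$|v,\lambda_\sigma^\star w,\lambda_\delta^\star w'\rangle\mapsto\rho_\sigma(w)\rho_\delta(w')|v\rangle$$
identifies $\mathcal H$ with $\int^\oplus\ell^2(\varepsilon+4\mathbb N)\,d\mathbb P(\rho)$.

In each fiber $S_j|v\rangle=z_j(v)|v+2\rangle$, with
$$z_\theta=1,\qquad z_\sigma(v)=\rho_\sigma\Big(\frac{v+2}v\Big),\qquad z_\delta(v)=\rho_\delta\Big(\frac{v+2}v\Big).$$
Hence $\mathcal C_{\rm BI}$ acts as the Hermitian tridiagonal matrix $J=J(\rho)$ with entries
$$\begin{aligned}\langle v+4|J|v\rangle&=(v+2)\sqrt{v(v+4)}\;a(v),\\ \langle v|J|v\rangle&=-v(v+2)\,d(v)-v(v-2)\,d(v-2),\end{aligned} \tag{3}$$
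where the last term is absent if $v\le2$, and
$$a(v)=\sum_{j\ne k}z_j(v+2)z_k(v),\qquad d(v)=\sum_{j\neq k}\overline{z_j(v)}\,z_k(v).$$

We regard $J$ as a random matrix. The same passage is known for lamplighter groups, where it goes back to Grabowski and Virág (see Ref. [13]). In our case the phases need not be independent. For $\varepsilon=4$, for instance, $\mathcal W$ is the group of positive rationals. Appendix B proves the two facts that we need.

**Proposition 1.** *Fix $R>0$ and let $L=\lfloor R\ln N\rfloor$. For all large $N$, there are consecutive points $v_1<\dots<v_L$ of $\varepsilon+4\mathbb N$ in $[N,2N]$ such that the phases $z_\sigma(u),z_\delta(u)$, with $u=v_1-2,v_1,v_1+2,\dots,v_L$, are independent and uniform on the circle.*

**Proposition 2.** *Let $Y$ be the Hermitian tridiagonal $L\times L$ matrix with $Y_{n+1,n}=a(v_n)$ and $Y_{nn}=-d(v_n)-d(v_n-2)$, built from independent uniform phases. There is a constant $\Gamma>0$ such that, for every $\eta>0$, with probability tending to one as $L\to\infty$, $Y$ is invertible and*
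$$|(Y^{-1})_{nn'}|\le e^{\eta L-\Gamma|n-n'|}\quad\text{for all }n,n'.$$

### 2.2 Barriers in the volume

We now show that these stretches of the lattice act as barriers, in the spirit of the decoupling arguments of Simon and Spencer [14].

**Proposition 3.** *Fix $A>0$. For all large $N$, there are a point $\bar v_N\in[N,2N]$ and an event $\Omega_N$, with $\mathbb P(\Omega_N)\to1$, such that the following holds. Let $P_N$ be the projector onto $v\le\bar v_N$. If $\rho\in\Omega_N$, and $\psi\in\ell^2$ satisfies $\|J^k\psi\|\le(N/2)^k\|\psi\|$ for all $k\ge0$, then*
$$\|[J,P_N]\psi\|\le N^{-A}\|\psi\|. \tag{4}$$

*Proof.* Take $R=2(A+4)/\Gamma$, and let $I=\{v_1,\dots,v_L\}$ be given by Proposition 1. Let $\Omega_N$ be the event of Proposition 2 with $\eta=1/(2R)$. By Eq. (3), the restriction of $J$ to $I$ is $J_I=v_1^2(Y+\Delta)$, where $\Delta$ is tridiagonal with entries $O(L/N)$.

We use the submultiplicative matrix norm
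$$\|G\|_*=\max_{n'}\sum_ne^{\Gamma|n-n'|}|G_{nn'}|.$$
On $\Omega_N$ we have $\|Y^{-1}\|_*\le LN^{1/2}$, while $\|\Delta\|_*\le cL/N$. For large $N$, the Neumann series then shows that $G=J_I^{-1}$ exists and
$$\|G\|_*\le2LN^{-3/2}\le1/N .$$

Let $\bar v_N=v_{\lfloor L/2\rfloor}$, and let $e$ be either $|\bar v_N\rangle$ or $|\bar v_N+4\rangle$. Then $\|G^le\|\le N^{-l}$, and the components of $G^le$ at the two ends of $I$ are at most $cN^{-l-\Gamma R/2}$ in modulus.

For $f$ supported in $I$, write $Jf=J_If+Bf$. The vector $Bf$ depends only on the end components of $f$, with coefficients $O(N^2)$. Iterating $f=JGf-BGf$ gives
$$e=J^kG^ke-\sum_{l=1}^kJ^{l-1}BG^le .$$
All these vectors have finite support. We take the inner product with $\psi$, move the powers of $J$ onto it, and let $k\to\infty$. This yields
$$|\langle e,\psi\rangle|\le c\sum_{l\ge1}(N/2)^{l-1}N^{2-l-\Gamma R/2}\|\psi\|\le cN^{-A-3}\|\psi\|.$$
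The commutator $[J,P_N]$ involves only these two components of $\psi$, with coefficients $O(N^2)$. Equation (4) follows. ∎

### 2.3 Self-adjointness

Suppose that $\mathcal C_{\rm BI}^\dagger\Psi=\pm i\Psi$. For almost every $\rho$, the fiber $\psi=\Psi(\rho)$ is a square summable solution of $J\psi=\pm i\psi$. Since $\mathbb P(\Omega_N)\to1$, almost every $\rho$ belongs to infinitely many $\Omega_N$. For those $N$, Eq. (4) gives
$$2\|P_N\psi\|^2=|\langle\psi,[J,P_N]\psi\rangle|\le N^{-A}\|\psi\|^2,$$
and hence $\psi=0$.

By result (A1) of Appendix A, $\mathcal C_{\rm BI}$ is essentially self-adjoint, and so is almost every $J(\rho)$. The direct integral of the closures of the $J(\rho)$ is a self-adjoint extension of $\mathcal C_{\rm BI}$, and therefore equals its closure.

### 2.4 Evolution of the volume

Equation (2) is trivial on the kernel of $\mathcal C_{\rm BI}$. By linearity and density, we may thus assume that the spectral support of $\Psi$ is a compact set not containing zero. Almost every fiber $\psi=\Psi(\rho)$ has its spectral support in the same set.

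Choose $h\in C_c^\infty(\mathbb R\setminus\{0\})$, with $0\le h\le1$ and $h=1$ on that set, and write
$$g_t(E):=e^{it\sqrt{|E|}}h(E)=\int\hat g_t(\tau)e^{i\tau E}d\tau .$$
The Schwarz inequality gives
$$\int|\tau\,\hat g_t(\tau)|\,d\tau\le c\|g_t\|_{H^2}\le c(1+t^2).$$

For large $N$ and $\rho\in\Omega_N$, Eq. (4) applies to $e^{i\tau J}\psi$ for every $\tau$. Duhamel's formula then gives $\|[P_N,e^{i\tau J}]\psi\|\le|\tau|N^{-A}\|\psi\|$. Integrating over $\tau$ and over the fibers, we find
$$\|(1-P_N)g_t(\mathcal C_{\rm BI})\Psi\|\le\|(1-P_N)\Psi\|+\|1_{\Omega_N^c}\Psi\|+c(1+t^2)N^{-A}\|\Psi\|.$$
With $A=3/s$ and $N=\lfloor|t|^s/2\rfloor$, the three terms tend to zero. Since $\bar v_N\le|t|^s$, this completes the proof of Theorem 1. ∎

### 2.5 Discussion

The operator $\mathcal C_{\rm BI}$ is unbounded both above and below. Indeed, its diagonal elements in the basis $|v,\lambda_\sigma,\lambda_\delta\rangle$ vanish, while its off-diagonal elements are unbounded.

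With a massless scalar field $\phi$ in suitable units, the constraint becomes $\partial_\phi^2\Psi=\mathcal C_{\rm BI}\Psi$ [3]. Its positive frequency solutions are $e^{i\phi\sqrt{|\mathcal C_{\rm BI}|}}\Psi$, with $\Psi$ in the negative spectral subspace. Theorem 1 makes this evolution unambiguous. It also shows that no state reproduces at late times the classical expansion, which is exponential in $\phi$.

The cause is the polymer inner product for the anisotropies. Wheeler-DeWitt plane waves correspond to the characters $w\mapsto w^{ik}$, for which $z_j(v)\to1$, and these form a set of Haar measure zero. This gives a dynamical reason for the doubts about single sectors expressed in Ref. [11]. The limit (2) is not uniform in $\Psi$, so it does not exclude states that behave semiclassically up to a prescribed volume.

## 3. The hybrid Gowdy model

In Eq. (1), the volume changes at a rate proportional to $vH_{\rm int}$. The operator $H_{\rm int}$ is unbounded in both directions and does not preserve $\mathcal S$. We control it with a mode cutoff tied to the volume. As in Nelson's treatment of two-dimensional field theory [16], the argument works because the normal ordering constant grows only logarithmically.

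### 3.1 Representation of the inhomogeneous sector

Let $b_\nu$ run over the operators $(a_m+a_{-m})/\sqrt2$ and $(a_m-a_{-m})/(i\sqrt2)$ with $m\geq1$, and call $m_\nu$ the corresponding $m$. The variables $q_\nu=(b_\nu+b_\nu^\dagger)/\sqrt{2m_\nu}$ identify $\mathcal F$ with the $L^2$ space of independent centered Gaussians of variances $1/(2m_\nu)$. Then $\mathcal S$ is the space of polynomials, and
$$\langle\varphi,H_0\varphi'\rangle=\tfrac12\langle\nabla\varphi,\nabla\varphi'\rangle,\qquad H_{\rm int}=\sum_\nu\Big(q_\nu^2-\frac1{2m_\nu}\Big).$$

For an integer $M\geq0$, we split
$$H_{\rm int}=r^2-c_M+T_M,\qquad r^2=\sum_{m_\nu\le M}q_\nu^2,\qquad c_M=\sum_{m=1}^M\frac1m .$$
The variable $r^2$ has mean $c_M$ and variance at most $2$. The tail satisfies
$$\|T_M\varphi\|\le c\,(M+1)^{-1/2}\|(H_0+1)\varphi\|. \tag{5}$$

To see this, write $T_M=\sum n_\nu/m_\nu+Q+Q^\dagger$, where $n_\nu=b_\nu^\dagger b_\nu$, $Q=\sum b_\nu^2/(2m_\nu)$, and all sums run over $m_\nu>M$. The first term is diagonal and at most $H_0/(M+1)^2$. For the other two, the Schwarz inequality and the commutation relations give
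$$\|Q\varphi\|^2\le\Big(\sum\frac1{4m_\nu^2}\Big)\sum\|b_\nu^2\varphi\|^2\le\frac{c}{M+1}\|H_0\varphi\|^2,$$
$$\|Q^\dagger\varphi\|^2=\|Q\varphi\|^2+\sum m_\nu^{-2}\langle\varphi,(n_\nu+\tfrac12)\varphi\rangle ,$$
which prove Eq. (5). In particular, $H_{\rm int}=T_0$ and $r^2$ are $H_0$-bounded.

Finally, let $\Pi_M$ project onto the vacuum of the modes with $m_\nu>M$. Its range consists of functions on $\mathbb R^{2M}$, and the last identity gives
$$\|T_M\Pi_M\|\le M^{-1/2}. \tag{6}$$

### 3.2 Self-adjointness

**Theorem 2.** *The operator $C_{\rm G}$ is essentially self-adjoint on $\mathcal D$.*

*Proof.* By (A1), it suffices to show that $\langle\psi,C_{\rm G}^\dagger\psi\rangle$ is real for every $\psi$ in the domain of $C_{\rm G}^\dagger$. We use cutoff functions, as is customary for Schrödinger operators [15]. Let $\kappa(t)$ equal $1$ for $t\le1$, $2-t$ for $1\le t\le2$, and $0$ for $t\ge2$.

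*(i) Reduction to a bounded range of $\lambda_\theta$.* The function $F_R=\kappa(|\ln\lambda_\theta|/R)$ preserves $\mathcal D$ and commutes with $W$ and $U$. By (a) and (b), $\|[K,F_R]\|\le c/R$. Hence
$$C_{\rm G}^\dagger F_R\psi=F_RC_{\rm G}^\dagger\psi+[K,F_R]\psi,$$
and $F_R\psi\to\psi$ in the graph norm as $R\to\infty$.

We may therefore assume that $\psi$ is supported in a bounded range of $\ln\lambda_\theta$. From now on, constants may depend on this range and on $\psi$. The coefficients of $K$ and $W$ are then at most $cv$, and $U\le c/v$.

*(ii) Reduction to finitely many modes.* Let $N$ be a large integer, and set
$$\ell=\ln N,\qquad M=N^6,\qquad\phi=\Pi_M\psi,$$
so that $c_M\le1+6\ell$. Testing against basis states times polynomials on $\mathbb R^{2M}$ gives the weak equation
$$K\phi+W(r^2-c_M)\phi+UH_0\phi=f, \tag{7}$$
$$f:=\Pi_MC_{\rm G}^\dagger\psi-W(T_M\Pi_M)^\dagger\psi .$$
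By Eq. (6), the last term of $f$ has norm at most $c/N$ on the region $v\le N^2$.

Polynomials are a core for $H_0$, and $r^2$ is $H_0$-bounded. Thus Eq. (7) also holds against $C_c^\infty(\mathbb R^{2M})$ at each label $x\in X$. There $H_0=-\frac12\nabla^2+\sum m_\nu q_\nu\partial_\nu$ is elliptic, and all the other terms are locally square integrable. Each component $\phi(x)$ therefore belongs to $H^2_{\rm loc}(\mathbb R^{2M})$, which justifies the integrations by parts below.

*(iii) Energy estimate.* Let $\tilde\chi=1_{\{v\le N^2\}}\,\kappa\big(r/(8\sqrt\ell)\big)$. On its support $|r^2-c_M|\le c\ell$. Since $U$, $UK$ and $UW$ are bounded, multiplying Eq. (7) by $U$ gives
$$\|\tilde\chi\, U^2H_0\phi\|\le c\ell .$$
At each label, integration by parts yields
$$\tfrac12\|\tilde\chi U\nabla\phi\|^2=\mathrm{Re}\langle\tilde\chi^2\phi,U^2H_0\phi\rangle-\mathrm{Re}\langle U\phi\nabla\tilde\chi,\tilde\chi U\nabla\phi\rangle .$$
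The last term is at most $\frac14\|\tilde\chi U\nabla\phi\|^2+\|U\phi\nabla\tilde\chi\|^2$ in modulus. Absorbing its first part and summing over labels, we obtain
$$\|\tilde\chi\,U\nabla\phi\|\le c\sqrt\ell . \tag{8}$$

*(iv) Vanishing of the flux.* Let
$$\chi=\kappa\big(\ln v/\ell\big)\,\kappa\big(r/(4\sqrt\ell)\big).$$
Then $\tilde\chi=1$ on the support of $\chi$, and $\chi=1$ where $v\le N$ and $r^2\le16\ell$.

By Chebyshev's inequality, the set $\{r^2\ge16\ell\}$ has Gaussian measure $O(\ell^{-2})$. Since $\psi$ is a fixed square integrable function,
$$\epsilon_N:=\|1_{\{v\ge N-4\}}\psi\|+\|1_{\{r^2\ge16\ell\}}\psi\|\to0 .$$
These two projectors commute with $\Pi_M$, so $\epsilon_N$ also bounds the corresponding norms of $\phi$. It follows that $\chi\phi\to\psi$ and that $\langle\chi\phi,f\rangle\to\langle\psi,C_{\rm G}^\dagger\psi\rangle$.

We now compute $\mathrm{Im}\langle\chi\phi,f\rangle$ from the left side of Eq. (7). Between neighboring volumes $\chi$ changes by at most $c/(v\ell)$, so $[\chi,K]$ and $[\chi,W]$ have norm at most $c/\ell$. Both commutators are supported where $v\ge N-4$ and $r^2\le64\ell$. Moreover, $|\nabla\chi|\le c\ell^{-1/2}$, and $\nabla\chi$ is supported where $r^2\geq16\ell$. Therefore
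$$|\mathrm{Im}\langle\chi\phi,K\phi\rangle|=\tfrac12|\langle\phi,[\chi,K]\phi\rangle|\le c/\ell,$$
$$|\mathrm{Im}\langle\chi\phi,W(r^2-c_M)\phi\rangle|=\tfrac12|\langle\phi,[\chi,W](r^2-c_M)\phi\rangle|\le c\,\epsilon_N^2,$$
$$|\mathrm{Im}\langle\chi\phi,UH_0\phi\rangle|=\tfrac12|\mathrm{Im}\langle\phi\nabla\chi,U\nabla\phi\rangle|\le c\,\epsilon_N,$$
where the last line uses Eq. (8). All three bounds tend to zero, so $\langle\psi,C_{\rm G}^\dagger\psi\rangle$ is real. ∎

### 3.3 Translation constraint and regularized model

The projector onto $\mathcal F_f$ preserves $\mathcal S$ and commutes with $H_0$ and $H_{\rm int}$. Hence $C_{\rm G}$ is also essentially self-adjoint on $\mathrm{Cyl}\otimes(\mathcal S\cap\mathcal F_f)$. The vectors of bounded spectral support form an invariant domain of essential self-adjointness, of the kind sought in Ref. [1].

That reference also introduced a mode cutoff, in scheme A, and expected the full theory to be recovered on its removal. For $C_{\rm G}$ we can now prove this. The proof of Theorem 2 applies equally with finitely many modes, so $\Pi_MC_{\rm G}\Pi_M$ is essentially self-adjoint on $\mathcal D$. For $\varphi\in\mathcal D$ and large $M$, we have $\Pi_MC_{\rm G}\Pi_M\varphi=\Pi_MC_{\rm G}\varphi\to C_{\rm G}\varphi$. By (A2), for every real $t$,
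$$e^{it\,\Pi_MC_{\rm G}\Pi_M}\to e^{itC_{\rm G}}\quad\text{strongly as }M\to\infty . \tag{9}$$

### 3.4 Imposition of the Hamiltonian constraint

Let $\mathcal Q$ be the space of Fock states of finite energy, with norm $\|(H_0+1)^{1/2}\,\cdot\,\|$, and let $\mathcal Q^*\supset\mathcal F$ be its antidual. By Eq. (5) and (A3), $T_M$ maps $\mathcal Q$ into $\mathcal Q^*$ with norm at most $c(M+1)^{-1/2}$. Thus $C_{\rm G}$ sends finitely supported maps $u:X\to\mathcal Q$ to finitely supported maps $X\to\mathcal Q^*$.

We call $\psi:X\to\mathcal Q$ a *solution* if
$$\sum_{x\in X}\langle\psi(x),(C_{\rm G}u)(x)\rangle=0$$
for all such $u$. Every term of this finite sum is well defined. In particular, a solution belongs to the dual of $\mathcal D$ and annihilates $C_{\rm G}\mathcal D$.

**Theorem 3.** *Let $F_0$ be any finite set of labels in the initial section $v=\varepsilon$. The restrictions to $F_0$ of the solutions are dense in $\mathcal Q^{F_0}$. The same holds with $\mathcal Q$ replaced by $\mathcal Q\cap\mathcal F_f$.*

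*Proof.* We adapt Malgrange's duality method [17]. Let $\mathcal V$ be the space of finitely supported maps $X\to\mathcal Q^*$, and $\mathcal V_F$ the subspace of those supported in $F$. Let $\mathcal R\subset\mathcal V$ be the range of $C_{\rm G}$.

*(i) The coefficients are injective.* The part of $C_{\rm G}$ that leads from $v$ to $v+4$ is a sum of translations of $(\ln\lambda_\sigma,\ln\lambda_\delta)$. With $h=\ln\frac{v+2}v$ and $h'=\ln\frac{v+4}{v+2}$, so that $h>h'>0$, these form a set of eight distinct vectors:
$$\mathcal T=\{(h,0),(h',0),(0,h),(0,h'),(h,h'),(h',h),(h+h',0),(0,h+h')\}.$$
At each label, each translation has a coefficient $\alpha+\alpha'H_{\rm int}$, with real $(\alpha,\alpha')\ne(0,0)$.

Such a coefficient is injective from $\mathcal Q$ to $\mathcal Q^*$. Indeed, $H_{\rm int}$ multiplies polynomials by the function $Z=\sum_\nu[q_\nu^2-1/(2m_\nu)]$, which lies in $L^4$. Its distribution has no atoms, because $Z$ is $q_1^2$ plus an independent variable. If $(\alpha+\alpha'H_{\rm int})\varphi=0$, then $(\alpha+\alpha'Z)\varphi\in L^{4/3}$ annihilates the polynomials, which are dense in $L^4$. Hence $\varphi=0$.

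*(ii) Control of supports.* The group generated by $\mathcal T$ is isomorphic to some $\mathbb Z^d$. Consider one of its cosets, identified with $\mathbb Z^d$, in which the section $u(v,\cdot)$ has a nonempty finite support $\Sigma$. Let $\Sigma'$ be the support of its image in the section $v+4$.

Let $\omega$ be a real linear functional that is injective on $\mathbb Z^d$. Its maximum on $\Sigma+\mathcal T$ is attained by a single pair of summands, so no cancellation can occur there. By (i), $\Sigma'$ is nonempty and
$$\max_{\Sigma'}\omega=\max_\Sigma\omega+\max_{\mathcal T}\omega .$$
Such functionals are dense, so $\Sigma+\mathcal T$ lies in the convex hull of $\Sigma'$ in $\mathbb R^d$. This hull contains finitely many lattice points. Two facts follow.

- If $u\neq0$ and $v$ is the largest volume in its support, then $C_{\rm G}u$ does not vanish on the section $v+4$. Thus $C_{\rm G}$ is injective on finitely supported maps, and $\mathcal R\cap\mathcal V_{F_0}=\{0\}$.
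- For each finite $F$ there is a finite $F'$ such that $C_{\rm G}u\in\mathcal V_F$ implies $\mathrm{supp}\,u\subset F'$. To see this, descend in $v$ from the largest volume in $F$. The image of $u(v,\cdot)$ in the section $v+4$ is determined by $C_{\rm G}u$, $u(v+4,\cdot)$ and $u(v+8,\cdot)$, whose supports are already confined to known finite sets.

*(iii) The range is closed.* Let $u$ be supported in a finite set $F'$. On this set $U$ has a positive lower bound, $W$ is bounded, and $Wr^2\ge0$. For $M$ large enough, the term $WT_M$ is absorbed by $U(H_0+1)$. We get
$$\langle u,C_{\rm G}u\rangle\ge c\|u\|_{\mathcal Q}^2-c'\|u\|^2,$$
with constants depending on $F'$. Hence $\|u\|_{\mathcal Q}\le c(\|C_{\rm G}u\|_{\mathcal Q^*}+\|u\|)$.

The inclusion $\mathcal Q\subset\mathcal F$ is compact, since $H_0$ has finitely many eigenstates below any energy. Together with injectivity, this gives $\|u\|_{\mathcal Q}\le c\|C_{\rm G}u\|_{\mathcal Q^*}$. Otherwise, a normalized sequence with $C_{\rm G}u_n\to0$ would have a subsequence converging to a nonzero element of the kernel. By (ii), $\mathcal R\cap\mathcal V_F$ is then closed in $\mathcal V_F$ for every finite $F$.

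*(iv) Construction of the solutions.* Take $0\ne e\in\mathcal V_{F_0}$, so that $e\notin\mathcal R$. Exhaust $X$ by finite sets $F_0\subset F_1\subset\cdots$, and let $\mathbb B_n$ be the closed unit ball of $\mathcal V_{F_n}$.

Starting from $B_{-1}=\{0\}$, choose $\delta_n>0$ such that $B_n=B_{n-1}+\delta_n\mathbb B_n$ satisfies $(e+B_n)\cap\mathcal R=\emptyset$. This is possible because $e+B_{n-1}$ is weakly compact and disjoint from the closed subspace $\mathcal R\cap\mathcal V_{F_n}$, and hence lies at a positive distance from it.

The union of the $B_n$ is convex, balanced and absorbing in $\mathcal V$. Its gauge is a seminorm that is at least $1$ on $e+\mathcal R$. By the Hahn-Banach theorem, some linear functional bounded by this seminorm vanishes on $\mathcal R$ and equals $1$ at $e$. It is continuous on every $\mathcal V_{F_n}$, so it is given by a map $\psi:X\to\mathcal Q$, which is a solution.

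Thus no nonzero $e\in\mathcal V_{F_0}$ annihilates all solutions, and this is the asserted density. The last claim follows by projecting each $\psi(x)$ onto $\mathcal F_f$. ∎

### 3.5 Discussion

The divergences of Ref. [1] arise when one prescribes the initial data and applies $H_0$ and $H_{\rm int}$ to them repeatedly. Theorem 3 shows that they are not an obstruction to solving the constraint. Any finite collection of initial data becomes the restriction of an exact solution after an arbitrarily small correction. No expansion in the Immirzi parameter is involved. The theorem does not assert that these solutions are square summable over the anisotropies, nor that they are determined by their initial data.

## Conclusions

### Specific outcomes

- The densitized Bianchi I constraint of the improved dynamics is essentially self-adjoint in every superselection sector.
- In these sectors the volume grows more slowly than any power of the scalar field time, whereas classically it grows exponentially.
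- The hybrid Gowdy constraint $C_{\rm G}$, with all its modes, is essentially self-adjoint on its natural domain. Its unitary group is the strong limit of those of the models with a mode cutoff.
- In either densitization, the Gowdy constraint has exact solutions with finite-energy Fock components, and their initial data are dense on every finite set of labels.

Two questions remain open. We have not proved essential self-adjointness of the densitized Gowdy operator $\mathcal C_{\rm G}$. Nor have we proved that the average over the group $e^{itC_{\rm G}}$ converges, so we do not derive the physical inner product that Ref. [1] selects by reality conditions.

## Appendix A. Operator theory and random matrices

Results (A1)–(A3) can be found in Ref. [18], Sections VIII.2, VIII.7 and X.2. Result (A4) combines the theorems of Furstenberg-Kesten and Furstenberg [19].

**(A1)** A symmetric operator $T$ is essentially self-adjoint if and only if $T^\dagger\psi=\pm i\psi$ has no nonzero solution. Equivalently, $\langle\psi,T^\dagger\psi\rangle$ is real on the domain of $T^\dagger$.

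**(A2)** If $T_n$ and $T$ are essentially self-adjoint on a common domain, on which $T_n\varphi\to T\varphi$, then $e^{itT_n}\to e^{itT}$ strongly.

**(A3)** If $A\ge1$ is self-adjoint, and $T$ is symmetric on its domain with $\|T\varphi\|\le\alpha\|A\varphi\|$, then $\|A^{-1/2}TA^{-1/2}\|\le\alpha$.

**(A4)** Let $g_n$ be independent and identically distributed in $SL(2,\mathbb R)$, with $\ln\|g_n\|$ integrable. Suppose that their support generates an unbounded group that preserves no finite nonempty set of lines. Then there is $\Gamma>0$ such that, for each fixed vector $y\neq0$, the three quantities
$$\tfrac1n\ln\|g_n\cdots g_1\|,\qquad\tfrac1n\ln\|g_1\cdots g_n\|,\qquad\tfrac1n\ln\|g_n\cdots g_1y\|$$
converge almost surely to $\Gamma$.

## Appendix B. Properties of the random Jacobi matrices

### B.1 Proof of Proposition 1

It suffices to find $v_1$ such that the $2L+1$ numbers $v_1-2,v_1,v_1+2,\dots,v_L+2$ are multiplicatively independent. Their consecutive ratios are then multiplicatively independent as well. Every nontrivial monomial in the phases thus has zero Haar average, which is the claim.

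If $\varepsilon$ is transcendental, any choice works, by unique factorization of polynomials. For algebraic $\varepsilon$ we look for prime ideals that divide only one of the numbers, an idea of Cassels [20].

Choose an integer $b\ge1$ such that $b\varepsilon$ is an algebraic integer, and set $u_j=\varepsilon+2j$. The norm $\mathsf P(j)$ of $bu_j$ in $\mathbb Q(\varepsilon)$ is a nonconstant integer polynomial in $j$, and it is nonzero for $j\ge0$. Call $j$ *good* if $\mathsf P(j)$ has a prime factor $p>4bL$.

If $j$ is good, some prime ideal $\mathfrak p$ above $p$ divides $bu_j$. It does not divide $b$. Nor does it divide $bu_{j'}$ for $0<|j-j'|\le2L$, because $p$ would then divide $2b(j-j')$. The valuation at $\mathfrak p$ shows that $u_j$ has exponent zero in any relation among $2L+1$ consecutive terms. Hence any run of $2L+1$ good indices is multiplicatively independent.

It remains to count the other indices. For $0\le j\le2N$ we have $|\mathsf P(j)|\le2^k$, with an integer $k=O(\ln N)$. The number of primes up to $4bL$ is $n=o(\ln N)$. The positive integers up to $2^k$ composed of these primes number at most
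$$\binom{k+n}{n}\le\big[e(1+k/n)\big]^n=N^{o(1)} .$$
Since $|\mathsf P|$ takes each value a bounded number of times, only $N^{o(1)}$ of these indices fail to be good. The interval $[N,2N]$ contains at least $cN/\ln N$ disjoint candidate runs, so for large $N$ one of them is entirely good. ∎

### B.2 Proof of Proposition 2

Extend the phases to an infinite independent uniform family, with $v_n=v_1+4(n-1)$, and set
$$a_n=|a(v_n)|,\qquad d_n=d(v_n),\qquad d_n'=d(v_n+2).$$
The $n$-th triple depends only on $z=z(v_n)$ and $z'=z(v_n+2)$, so the triples are independent and identically distributed. Almost surely $a_n>0$, and a diagonal unitary transformation replaces $a(v_n)$ by $a_n$ in $Y$.

With $\varpi_n=a_n\psi_{n+1}-d_n\psi_n$, the equation
$$a_n\psi_{n+1}+a_{n-1}\psi_{n-1}=(d_n+d'_{n-1})\psi_n$$
becomes
$$\begin{pmatrix}\psi_{n+1}\\ \varpi_{n+1}\end{pmatrix}=g_n\begin{pmatrix}\psi_n\\ \varpi_n\end{pmatrix},\qquad g_n=\frac1{a_n}\begin{pmatrix}d_n&1\\ d_nd_n'-a_n^2&d_n'\end{pmatrix}\in SL(2,\mathbb R).$$

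*Hypotheses of (A4).* We have $1/a_n\le\|g_n\|\le c/a_n$. The logarithm of the modulus of a nonzero trigonometric polynomial is integrable, so $\ln\|g_n\|$ is integrable. The support is unbounded, because $a_n$ vanishes at $z=(1,1,1)$, $z'=(1,e^{2\pi i/3},e^{-2\pi i/3})$.

Next, $g_n$ sends the vertical line to the line of slope $d_n'$, which is not constant. It sends the line of slope $t$ to the line of slope $d_n'-a_n^2/(d_n+t)$. Write $a_n=|\sum_jz_j'w_j|$, with $w_j=\sum_{k\ne j}z_k$. As a function of $z'$, this slope has the Fourier coefficient
$$1-\frac{w_\sigma\bar w_\theta}{d_n+t}$$
at the monomial $z'_\sigma$. For generic $z$ the number $w_\sigma\bar w_\theta$ is not real, so this slope is not constant either.

For any two lines $\Lambda$ and $\Lambda'$, the condition $g_n\Lambda=\Lambda'$ is therefore the vanishing of a nonzero trigonometric polynomial. Thus
$$\mathbb P(g_n\Lambda=\Lambda')=0. \tag{10}$$
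In particular, no finite nonempty set of lines is preserved, and (A4) applies.

*The inverse matrix.* Let $\psi^-$ and $\psi^+$ be the solutions with $(\psi,\varpi)=(0,1)$ at $n=0$ and at $n=L+1$, respectively. Their Wronskian is $\psi^-_{L+1}$. Whenever it is nonzero, $Y$ is invertible and
$$(Y^{-1})_{nn'}=\psi_n^-\psi_{n'}^+/\psi_{L+1}^-\qquad(n\le n').$$

The sequence $(g_L,g_{L-1},\dots)$ has the same law as $(g_0,g_1,\dots)$. By (A4), with probability tending to one, we have for all $1\le n,n'\le L$
$$|\psi^-_n|\le\|g_{n-1}\cdots g_0\|\le e^{\Gamma n+\eta L/4},$$
$$|\psi^+_{n'}|\le\|g_L\cdots g_{n'}\|\le e^{\Gamma(L-n')+\eta L/4},$$
$$\|(\psi^-_{L+1},\varpi^-_{L+1})\|\ge e^{\Gamma L-\eta L/4}.$$
The second line uses $\|g^{-1}\|=\|g\|$ in $SL(2,\mathbb R)$.

By Eq. (10) and compactness of the set of lines, the probability that $g_L\Lambda$ lies within an angle $\delta$ of the vertical tends to zero with $\delta$, uniformly in $\Lambda$. Since $g_L$ is independent of the preceding matrices, $|\psi^-_{L+1}|\ge e^{\Gamma L-\eta L/2}$ with probability tending to one. Inserting these bounds in the formula for $Y^{-1}$ proves the proposition. ∎

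## Bibliography

[1] M. Martín-Benito, *Cosmología Cuántica de Lazos: Anisotropías e Inhomogeneidades*, Ph.D. thesis, Universidad Complutense de Madrid (2010), arXiv:1109.5618.

[2] W. Kamiński and J. Lewandowski, Class. Quantum Grav. **25**, 035001 (2008).

[3] A. Ashtekar and E. Wilson-Ewing, Phys. Rev. D **79**, 083535 (2009).

[4] L. J. Garay, M. Martín-Benito and G. A. Mena Marugán, Phys. Rev. D **82**, 044048 (2010).

[5] M. Martín-Benito, G. A. Mena Marugán and E. Wilson-Ewing, Phys. Rev. D **82**, 084012 (2010).

[6] M. Martín-Benito, L. J. Garay and G. A. Mena Marugán, Phys. Rev. D **78**, 083516 (2008).

[7] M. Martín-Benito, D. Martín-de Blas and G. A. Mena Marugán, arXiv:1307.1420.

[8] B. Elizaga Navascués, M. Martín-Benito and G. A. Mena Marugán, arXiv:1504.08152.

[9] B. Elizaga Navascués and G. A. Mena Marugán, *Hybrid Loop Quantum Cosmology: An Overview*, arXiv:2011.04559.

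[10] D. Martín de Blas, J. Olmedo and T. Pawłowski, Phys. Rev. D **96**, 106016 (2017).

[11] J. Kozicki and T. Pawłowski, *Integral Hilbert spaces and the dynamics of loop quantum cosmos*, arXiv:2608.02798.

[12] W. Kamiński, J. Lewandowski and T. Pawłowski, Class. Quantum Grav. **26**, 245016 (2009).

[13] M. Kotowski and B. Virág, arXiv:1602.06626; R. Grigorchuk and B. Simanek, arXiv:1902.10129.

[14] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[15] H. Leinfelder and C. G. Simader, Math. Z. **176**, 1 (1981).

[16] E. Nelson, *A quartic interaction in two dimensions*, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966).

[17] B. Malgrange, Ann. Inst. Fourier **6**, 271 (1956).

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and II (Academic Press, 1972 and 1975).

[19] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chapters I and II.

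[20] J. W. S. Cassels, J. London Math. Soc. **36**, 177 (1961). For a fixed number of translates, see A. Dubickas and M. Sha, arXiv:1608.05458.
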